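\documentclass[11pt]{amsart}

\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\title[Linear $L^{(\alpha)}$-multiplier Sequences]{Linear Multiplier Sequences for Generalized Laguerre Bases: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\seq}{\{\gamma_k\}_{k=0}^{\infty}}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\theoremstyle{definition}
\newtheorem{qn}[thm]{\sc Question}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Forg\'acs and Piotrowski that $\{k+a\}_{k=0}^{\infty}$ is an $L^{(\alpha)}$-multiplier sequence if and only if $0\leq a\leq \alpha+1$. Both implications come from one identity, and the theory of stable polynomials is not used. We also give short proofs of their results on falling factorials, monotonicity, and geometric sequences.
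\end{abstract}
\maketitle

\section{Introduction}

A linear operator on $\R[x]$ \textit{preserves reality of zeros} if it maps the set of polynomials with only real zeros into itself. A real sequence $\seq$ is a \textit{multiplier sequence} if the operator $x^k\mapsto\gamma_kx^k$ has this property. P\'olya and Schur \cite{PS} determined these sequences in 1914, and Piotrowski \cite{P} solved the corresponding problem for the Hermite basis in 2007.

Our subject is the basis of generalized Laguerre polynomials
\[
L_k^{(\alpha)}(x)=\sum_{j=0}^{k}\binom{k+\alpha}{k-j}\frac{(-x)^j}{j!}\qquad(\alpha>-1).
\]
We call $\seq$ an \textit{$L^{(\alpha)}$-multiplier sequence} if the operator $T_L$ given by $T_L[L_k^{(\alpha)}]=\gamma_kL_k^{(\alpha)}$ preserves reality of zeros. The linear sequences of this kind were found in 2010.

\begin{thm}\label{main}
\emph{(Forg\'acs--Piotrowski \cite{FP})} Let $\alpha>-1$ and $a\in\R$. Then $\{k+a\}_{k=0}^{\infty}$ is an $L^{(\alpha)}$-multiplier sequence if and only if $0\leq a\leq\alpha+1$.
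\end{thm}

The proof in \cite{FP} has three cases. For $a<0$ it uses Piotrowski's theorem that a multiplier sequence for any simple set of polynomials is a classical multiplier sequence. For $a>\alpha+1$ it computes a discriminant. For $0\leq a\leq\alpha+1$ it checks that a polynomial in two variables is stable, and then applies the Borcea--Br\"and\'en characterization \cite{BB} of the operators that preserve reality of zeros.

A second proof is contained in the later classification of all $L^{(\alpha)}$-multiplier sequences. Here a sequence is \textit{trivial} if it vanishes outside two consecutive indices.

\begin{thm}\label{BOthm}
\emph{(Br\"and\'en--Ottergren, Theorem 1.1 in \cite{BO})} A non-trivial sequence $\gamma_k=\sum_{j=0}^k a_j\binom{k}{j}$ is an $L^{(\alpha)}$-multiplier sequence if and only if $p(y)=\sum_{j\geq0}\binom{j+\alpha}{j}a_jy^j$ is a polynomial with all of its zeros in $[-1,0]$.
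\end{thm}

Theorem \ref{main} is the case $p(y)=a+(\alpha+1)y$. The proof of Theorem \ref{BOthm} relies on \cite{BB} in both directions, and on the Laguerre--P\'olya class in two variables.

In Section \ref{linear} we prove Theorem \ref{main} in one variable, using none of these results. We rewrite $T_L$ so that the condition on $a$ becomes the sign of one coefficient. When that coefficient is nonnegative, we take imaginary parts. When it is negative, one test function disposes of $a<0$ and $a>\alpha+1$ together, by Hurwitz's theorem. Sections \ref{falling} and \ref{properties} treat three further results of \cite{FP}, and are not needed for Theorem \ref{main}.

The devices we use have precedents. Taking the imaginary part of a logarithmic derivative is the classical proof of the Gauss--Lucas theorem, and Lieb and Sokal \cite{LS} applied it to differential operators in several variables. Bates and Yoshida \cite{BY} studied second order operators with a quadratic leading coefficient by writing the symbol as a product plus a constant, and then applying a criterion of Borcea and Br\"and\'en. We complete a product in a similar way, but in the operator itself. Testing an operator on exponentials is the idea behind the symbol in \cite{BB}.

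Throughout, $D=d/dx$, and constants (including $0$) count as having only real zeros. We need two standard formulas \cite[\S5.1]{Sz}, which can also be checked by comparing coefficients:
\begin{align}
(x-\alpha-1-xD)DL_k^{(\alpha)}&=kL_k^{(\alpha)} &&(k\geq0),\label{ode}\\
DL_k^{(\alpha)}&=-L_{k-1}^{(\alpha+1)} &&(k\geq1).\label{der}
\end{align}

\section{Linear Sequences}\label{linear}

Let $f\not\equiv0$ be a real polynomial with only real zeros $x_j$. Since $f'/f=\sum_j1/(x-x_j)$, we have
\begin{equation}\label{logder}
\im\frac{f'(x)}{f(x)}\leq0\qquad\text{whenever }\im x>0,
\end{equation}
with strict inequality unless $f$ is constant. Recall also that a real polynomial with no zeros in the upper half-plane has only real zeros.

Set
\[
c=\alpha+1>0,\qquad\theta=\frac{a}{c},\qquad\kappa=\theta(1-\theta),
\]
so that $0\leq a\leq\alpha+1$ exactly when $\kappa\geq0$. By \eqref{ode}, the operator belonging to $\{k+a\}_{k=0}^{\infty}$ is
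\[
T=a+(x-c)D-xD^2=c(\theta-D)+xD(1-D).
\]
Now $D(1-D)=(D+\theta-1)(\theta-D)+\kappa$. Hence, for every entire function $f$,
\begin{equation}\label{key}
T[f]=cg+x\bigl(g'+(\theta-1)g+\kappa f\bigr),\qquad\text{where }g=\theta f-f'.
\end{equation}

\begin{lem}\label{suff}
If $\kappa\geq0$, then $T$ preserves reality of zeros.
\end{lem}

\begin{proof}
Constants are sent to constants, so let $f$ be a nonconstant real polynomial with only real zeros. By \eqref{logder}, $g/f=\theta-f'/f$ has positive imaginary part in the upper half-plane. It follows that $\im(f/g)<0$ there, and that $g$ is a nonzero polynomial with only real zeros. Thus \eqref{logder} applies to $g$ as well. For $\im x>0$, identity \eqref{key} gives
\[
\im\frac{T[f]}{xg}=\im\frac{c}{x}+\im\frac{g'}{g}+\kappa\im\frac{f}{g}<0,
\]
because the first term is negative and the other two are nonpositive. So the real polynomial $T[f]$ has no zeros in the upper half-plane.
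\end{proof}

\begin{lem}\label{nec}
If $\kappa<0$, then $T$ does not preserve reality of zeros.
\end{lem}

\begin{proof}
Take $f=(\kappa x+2\theta-1)e^{\theta x}$. Then $g=-\kappa e^{\theta x}$ and $g'=\theta g$, so \eqref{key} gives
\[
T[f]=\kappa(\kappa x^2-c)e^{\theta x},
\]
which has the non-real zeros $\pm i\sqrt{c/|\kappa|}$. The polynomials $f_n=(\kappa x+2\theta-1)(1+\theta x/n)^n$ have only real zeros, and they converge to $f$ locally uniformly, together with their derivatives. Hence $T[f_n]\to T[f]$ locally uniformly. By Hurwitz's theorem, for large $n$ the polynomial $T[f_n]$ is nonzero and has a non-real zero.
\end{proof}

Lemmas \ref{suff} and \ref{nec} together prove Theorem \ref{main}.

\section{The sequence $\{k(k-1)\cdots(k-n+1)\}_{k=0}^{\infty}$}\label{falling}

In \cite{FP} the next theorem is obtained by computing the symbol of the operator and applying \cite{BB}. One can instead split the operator into first order factors, as in Rodrigues' formula. This approach is not new: see Bunton et al.\ \cite{Bu}, where a generalization of Laguerre's theorem yields complex zero decreasing sequences for these bases. We include the argument because it needs only \eqref{logder}.

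\begin{thm}
\emph{(Forg\'acs--Piotrowski \cite{FP})} For $\alpha>-1$ and $n\geq1$, the sequence $\{k(k-1)\cdots(k-n+1)\}_{k=0}^{\infty}$ is an $L^{(\alpha)}$-multiplier sequence.
\end{thm}

\begin{proof}
Denote the associated operator by $F_n^{(\alpha)}$, let $F_0^{(\alpha)}$ be the identity, and put $R_\alpha=x-\alpha-1-xD$. By \eqref{der}, for $k\geq1$ the operator $F_{n-1}^{(\alpha+1)}$ multiplies $DL_k^{(\alpha)}$ by $(k-1)\cdots(k-n+1)$. Together with \eqref{ode}, this shows that
\[
F_n^{(\alpha)}=R_\alpha F_{n-1}^{(\alpha+1)}D.
\]
The operator $D$ preserves reality of zeros by Rolle's theorem. So does $R_\alpha$: if $f\not\equiv0$ has only real zeros, then
\[
\frac{R_\alpha[f]}{xf}=1-\frac{\alpha+1}{x}-\frac{f'}{f}
\]
has positive imaginary part for $\im x>0$, by \eqref{logder}. The result follows by induction on $n$, for all $\alpha>-1$ at once.
\end{proof}

\section{Properties of $L^{(\alpha)}$-multiplier sequences}\label{properties}

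\subsection{An Inequality for Consecutive Terms}
Forg\'acs and Piotrowski handle geometric sequences by applying $T_L$ to the square of a linear polynomial. We run the same test with higher powers. It then gives their monotonicity theorem as well, without the extremal polynomials and Tur\'an's inequality used in \cite{FP}.

\begin{lem}\label{three}
Let $\seq$ be an $L^{(\alpha)}$-multiplier sequence, let $k\geq0$, and put $\beta=\alpha+k+2$. Then for every $u\in\R$,
\begin{equation}\label{ineq}
\gamma_k\gamma_{k+2}(u^2-2u+\beta)\leq\gamma_{k+1}^2u^2-2\gamma_{k+1}\gamma_{k+2}u+\beta\gamma_{k+2}^2.
\end{equation}
\end{lem}

\begin{proof}
Write $y=x-\beta$. By \eqref{der}, the $k$th derivatives of $L_k^{(\alpha)}$, $L_{k+1}^{(\alpha)}$ and $L_{k+2}^{(\alpha)}$ are nonzero multiples of $1$, $y+1$ and $y^2-\beta$, respectively. The polynomial $f=2(y+u)^{k+2}/(k+2)!$ has only real zeros, and
\[
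D^kf=(y+u)^2=(y^2-\beta)+2u(y+1)+(u^2-2u+\beta).
\]
Since $D^k$ annihilates $L_j^{(\alpha)}$ for $j<k$, it follows that
\[
D^kT_L[f]=\gamma_{k+2}(y^2-\beta)+2u\gamma_{k+1}(y+1)+\gamma_k(u^2-2u+\beta).
\]
By Rolle's theorem this polynomial has only real zeros. If $\gamma_{k+2}\neq0$, its discriminant is therefore nonnegative, which is \eqref{ineq}. If $\gamma_{k+2}=0$, then \eqref{ineq} is obvious.
\end{proof}

\subsection{Monotonicity and Geometric Sequences}
Each of the following results now comes from a choice of $u$.

\begin{thm}
\emph{(Forg\'acs--Piotrowski \cite{FP})} Every $L^{(\alpha)}$-multiplier sequence $\seq$ of positive numbers is nondecreasing.
\end{thm}

\begin{proof}
Choose $u$ with $\gamma_{k+1}u^2=\beta\gamma_{k+2}$. The right side of \eqref{ineq} then equals $\gamma_{k+1}\gamma_{k+2}(u^2-2u+\beta)$. Since $\beta>1$, we have $u^2-2u+\beta>0$, and cancelling gives $\gamma_k\leq\gamma_{k+1}$.
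\end{proof}

\begin{prop}
\emph{(Forg\'acs--Piotrowski \cite{FP})} For real $r\neq0$, the sequence $\{r^k\}_{k=0}^{\infty}$ is an $L^{(\alpha)}$-multiplier sequence if and only if $r=1$.
\end{prop}

\begin{proof}
If $r=1$, then $T_L$ is the identity. Conversely, \eqref{ineq} with $k=0$ reduces to $2(r-1)u\leq\beta(r^2-1)$, and this holds for all real $u$ only if $r=1$.
\end{proof}

The excluded value $r=0$ gives the trivial sequence $(1,0,0,\ldots)$, whose operator sends every polynomial to a constant.

\section{Open questions}

The conjecture in \cite{FP} on the sequences $\{k^2+ak+b\}_{k=0}^{\infty}$ is settled by Theorem \ref{BOthm}, applied with $\alpha=0$ and $p(y)=b+(1+a)y+2y^2$. We have not reproved Theorem \ref{BOthm} here, and we close with a question of method.

\begin{qn}
Is there an analogue of \eqref{key} for polynomial sequences of higher degree that proves Theorem \ref{BOthm} using functions of one variable only?
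\end{qn}

\end{document}
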